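\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\G}{\mathbf G}
\renewcommand{\P}{\mathbf P}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\R}{\mathrm R}
\newcommand{\m}{\boldsymbol{\mu}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Splitting cohomology classes by covers of the ambient space}
\author{Claude}
\date{Autonomous unpublished manuscript}

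\begin{document}

\begin{abstract}
We determine which torsion \'etale cohomology classes on a subvariety of
projective space, or of any flag variety, vanish on its preimage in some
branched cover of the ambient space. Nothing is assumed about the
singularities of the subvariety or of the cover. For projective space, every
such class is already split by a root stack along one general hyperplane. We
also show that a non-zero Brauer class on a smooth projective variety, of
period prime to the characteristic, is split by a finite cover of the ambient
projective space if and only if the variety is a surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Z\subset\P^n$ be a variety over an algebraically closed field $k$, and
let $m$ be an integer invertible in $k$. Every class in $\H^i(Z,\Z/m)$ with
$i>0$ vanishes on some finite cover of $Z$. Many of the covers used in
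practice, such as cyclic, spectral and Bloch--Gieseker covers, are obtained by
restricting a cover of $\P^n$. This paper decides which classes can be killed
in that way.

\begin{defn}
Let $q:Z\to X$ be a proper morphism and $\alpha$ a cohomology class on $Z$. A
morphism $Y\to X$ \emph{splits} $\alpha$ if the pullback of $\alpha$ to
$Z\times_XY$ is zero. We call $\alpha$ \emph{splittable} if it is split by a
proper surjective morphism $Y\to X$.
\end{defn}

Our ambient space $X$ will be a flag variety of a semisimple group $G$. By a
\emph{cell} we mean a translate of the open Bruhat cell; the cells of $\P^n$
are the complements of hyperplanes. The main result is as follows.

\begin{theorem}[Theorem \ref{T:main}]
There is a finite cover $Y_m\to X$, depending only on $X$ and $m$, with the
following property. For any proper $q:Z\to X$, any constructible sheaf $\ms F$
of $\Z/m$-modules on $Z$ and any $\alpha\in\H^i(Z,\ms F)$, the following are
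equivalent:
\begin{enumerate}
\item $\alpha$ is splittable;
\item $\alpha$ vanishes on the preimage of every cell;
\item $\alpha$ vanishes on the preimage of a general cell;
\item $\alpha$ is split by a general translate of $Y_m\to X$.
\end{enumerate}
When $X=\P^n$, one can take for $Y_m\to X$ the map $[x_j]\mapsto[x_j^m]$, and
the conditions hold if and only if $\alpha$ is split by the stack of $m$th
roots of a general hyperplane.
\end{theorem}

When $Z$ is a local complete intersection the answer can be read off from the
cohomology of $Z$. Write $h$ for the hyperplane class.

\begin{corollary}[Corollary \ref{C:lci}]
Let $Z\subset\P^n$ be a local complete intersection of pure dimension $d$. A
class in $\H^i(Z,\Z/m)$ is splittable if and only if $i>d$ or it is a multiple
of $h$.
\end{corollary}

Over $\C$ the implication from (1) to (2) comes from a statement about
homotopy types: for every proper surjection $Y\to X$, the projection
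$Z\times_XY\to Z$ has a section up to homotopy over the preimage of every cell
(Theorem \ref{T:homotopy}).

Brauer classes need a separate argument, because a cover can also split them by
acquiring new line bundles. This happens in exactly one dimension.

\begin{theorem}[Theorem \ref{T:brauer}]
Let $Z\subset\P^n$ be smooth, closed and connected, and let
$\alpha\in\Br(Z)$ be a non-zero class whose period is invertible in $k$. Some
finite surjective morphism $Y\to\P^n$ splits $\alpha$ if and only if
$\dim Z=2$.
\end{theorem}

The idea of the proof of the first theorem is that a cover which splits
$\alpha$ continues to do so after a general translation by $G$. Among the
general translates there are some which stretch a small piece of one sheet
over almost all of a cell.

Section \ref{S:prelim} contains the sheaf-theoretic preliminaries. In Section
\ref{S:splitting} we split classes by root stacks and by finite covers. Section
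\ref{S:converse} shows that no other classes can be split, and Section
\ref{S:brauer} treats the Brauer group.

We close with some remarks on earlier work. For $\H^1$ with constant
coefficients and $X=\P^n$, the question is governed by the connectedness
theorem of Fulton and Hansen \cite{FH} and by Deligne's extension of it to
fundamental groups \cite{De}. The higher versions of Fulton--Lazarsfeld
\cite{FL} and Goresky--MacPherson \cite{GM} describe $Z\times_{\P^n}Y$ in low
degrees when both factors are local complete intersections, and the range
shrinks as the singularities become worse. With a little more work their
quasi-projective form also yields the corollary above. In the opposite
direction, Scholze \cite{Sc} and Esnault \cite{Es} showed that towers of power
maps kill the cohomology of $Z$ above its dimension. The acyclicity of absolute
integral closures, used in Proposition \ref{P:finite}, goes back to Artin
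\cite{Ar}; see \cite{Bh} and \cite{BBLSZ} for later applications. Root stacks
\cite{Ca} were used in place of branched covers by Lieblich \cite{Li} to split
the ramification of Brauer classes.

The question answered here is not a named conjecture, and we have not found it
posed in this generality. What we believe to be new is the exact criterion for
arbitrary singularities, coefficients and flag varieties, the existence of a
single cover which splits every splittable class, and the theorem on Brauer
groups. All of our statements concern the whole fiber product. They say nothing
about vanishing on its normalization or at its generic points, and so they give
no period-index bounds.

\section*{Notation}

\begin{enumerate}
\item We write $\Lambda=\Z/m$, and $D(X)$ for the bounded derived category of
constructible \'etale sheaves of $\Lambda$-modules. Tensor products are
derived.
\item $X=G/Q$, with $G$ connected semisimple over $k$ and $Q$ a reduced
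parabolic subgroup. \emph{General} refers to a dense open subset of $G$.
\item $j:C\to X$ is the open cell and $j_g:gC\to X$ is its translate by $g$. We
fix a point $o\in C$ and a cocharacter $\lambda$ of $G$ which preserves $C$ and
contracts it to $o$. Thus $(t,c)\mapsto\lambda(t)c$ extends to a morphism
$\A^1\times C\to C$ sending $\{0\}\times C$ to $o$.
\end{enumerate}

\section{Sheaf-theoretic preliminaries}\label{S:prelim}

By proper base change,
$\H^i(Z\times_XY,\ms F)=\H^i(Y,f^*\R q_*\ms F)$ for any $f:Y\to X$. In proving
the main theorem we may therefore take $Z=X$, provided that we allow $\ms F$ to
be any object of $D(X)$.

\subsection{General translates}

\begin{lem}\label{L:translate}
Let $\ms F\in D(X)$. For general $g$, the natural map
$\ms F\otimes\R j_{g*}\Lambda\to\R j_{g*}j_g^*\ms F$ is an isomorphism.
\end{lem}

\begin{proof}
On $X\times X$ the K\"unneth formula gives
$\ms F\boxtimes\R j_*\Lambda\cong\R(1\times j)_*(\ms F\boxtimes\Lambda)$. The
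morphism $G\times X\to X\times X$ given by $(g,x)\mapsto(x,g^{-1}x)$ is smooth.
Let $J$ be the inclusion of the preimage of $X\times C$, whose fiber over $g$
is $j_g$. Smooth base change shows that
$$\pr_X^*\ms F\otimes\R J_*\Lambda\to\R J_*J^*\pr_X^*\ms F$$
is an isomorphism. By Deligne's generic base change theorem
\cite[Th.\ finitude, 1.9]{SGA}, both direct images commute with passage to the
fibers over a dense open subset of $G$.
\end{proof}

Combining this with purity for a hyperplane gives the following.

\begin{cor}\label{C:gysin}
Let $\ms F\in D(\P^n)$ and let $H$ be a general hyperplane. Cup product with
$\cl(H)\in\H^2_H(\P^n,\m_m)$ is an isomorphism
$\H^{i-2}(H,\ms F(-1))\to\H^i_H(\P^n,\ms F)$.
\end{cor}

\subsection{A Lefschetz lemma}

The next lemma is used only in Section \ref{S:brauer}. It is a form of the
theorems of \cite{De,FL,GM}, and the passage to $\P^{2n+1}$ in its proof is
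Deligne's. Let $q:Z\to\P^n$ be the inclusion of a smooth closed subvariety of
pure dimension $d$. Let $Z^\times\subset\A^{n+1}\setminus\{0\}$ be the
punctured cone over $Z$, with projection $p:Z^\times\to Z$.

\begin{lem}\label{L:lefschetz}
Let $\iota:U\to\P^n$ be a non-empty open subset of the complement of a
hyperplane, and let $\ms G$ be a locally free sheaf of $\Lambda$-modules of
finite rank on $U$. There is a map
$$\H^i(Z^\times\times U,\pr_U^*\ms G)\to\H^i(Z,q^*\R\iota_*\ms G),$$
natural in $\ms G$ and linear over $\H^*(Z,\Lambda)$, which is bijective for
$i<d$.
\end{lem}

\begin{proof}
Choose a lift $s:U\to\A^{n+1}\setminus\{0\}$ of $\iota$ and define
$$\rho:Z^\times\times U\to\P^{2n+1},\qquad(z,u)\mapsto[z:s(u)].$$
Put $\ms K=\R\rho_*\pr_U^*\ms G$. Since $\rho$ is quasi-finite and its source
is smooth of dimension $d+n+1$, we have $\ms K\in{}^pD^{\geq d+n+1}$ for the
middle perversity \cite{BBD}.

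The open set $V=\{[v:w]:v\neq0,\ w\neq0\}$ is a $\G_m$-torsor over
$\P^n\times\P^n$, and $\rho$ is the base change to $V$ of $q\times\iota$. The
linear space $L=\{[v:v]\}\subset V$ maps isomorphically to the diagonal. By
smooth base change and the K\"unneth formula,
$\ms K|_L=q_*q^*\R\iota_*\ms G$. The map of the lemma is the restriction
$\H^i(\P^{2n+1},\ms K)\to\H^i(L,\ms K)$.

The morphism $\P^{2n+1}\setminus L\to\P^n$ given by $[v:w]\mapsto[v-w]$ is
affine. By Artin's theorem its direct image with compact supports is left
exact for the perverse $t$-structure \cite[4.1]{BBD}. An object of
${}^pD^{\geq a}(\P^n)$ has no cohomology in degrees less than $a-n$. Hence
$\H^i_c(\P^{2n+1}\setminus L,\ms K)=0$ for $i\leq d$, which proves the lemma.
\end{proof}

\section{Splitting classes which vanish on a cell}\label{S:splitting}

In this section $\ms F\in D(X)$, and $\alpha\in\H^i(X,\ms F)$ is a class which
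vanishes on a general cell.

\subsection{Splitting by root stacks}

\begin{prop}\label{P:root}
If $X=\P^n$ and $H$ is a general hyperplane, then the stack of $m$th roots of
$H$ splits $\alpha$. So does the map $[x_j]\mapsto[x_j^m]$, in any system of
coordinates for which $H=\{x_0=0\}$.
\end{prop}

\begin{proof}
Since $\alpha$ vanishes off $H$, it comes from $\H^i_H(\P^n,\ms F)$. By
Corollary \ref{C:gysin} it is the image of $\cl(H)\cup\beta$ for some
$\beta\in\H^{i-2}(H,\ms F(-1))$. The class $\cl(H)$ is the Kummer boundary of
the class in $\H^1_H(\P^n,\G_m)$ of $\ms O(H)$ with its canonical section. On
the root stack, and on the source of the power map, this pair is an $m$th
power. The pullback of $\cl(H)$, as a class with supports, is therefore zero.
Cup products commute with pullback, so $\alpha$ is split.
\end{proof}

\subsection{Splitting by finite covers}

\begin{prop}\label{P:finite}
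There is a finite surjective morphism $\pi:Y_m\to X$, independent of $\ms F$
and $\alpha$, such that $g\circ\pi$ splits $\alpha$ for general $g$.
\end{prop}

\begin{proof}
Let $\eta:\spec\overline{k(X)}\to X$ be a geometric generic point, and let
$\pi^+:X^+\to X$ be the normalization of $X$ in $\overline{k(X)}$. The local
rings of $X^+$ are strictly Henselian domains with algebraically closed
fraction field. The derived direct image of $\Lambda$ from the generic point of
$X^+$ is therefore $\Lambda$, and
$$\R\eta_*\Lambda=\pi^+_*\Lambda=\varinjlim_\pi\pi_*\Lambda,$$
where $\pi$ runs over the normalizations of $X$ in finite subextensions.

As $\eta$ factors through $C$, the unit $\Lambda\to\pi^+_*\Lambda$ factors
through $\R j_*\Lambda$. This complex is bounded and constructible, so maps out
of it commute with filtered colimits of sheaves. Thus for some finite $\pi$ the
unit factors as $\Lambda\to\R j_*\Lambda\to\pi_*\Lambda$.

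Translate by $g$ and tensor with $\ms F$. By Lemma \ref{L:translate} and the
projection formula, for general $g$ the unit $\ms F\to(g\pi)_*(g\pi)^*\ms F$
factors through $\ms F\to\R j_{g*}j_g^*\ms F$. The latter map kills $\alpha$.
\end{proof}

\section{Arbitrary covers}\label{S:converse}

\subsection{Stretching a sheet}

\begin{prop}\label{P:converse}
Let $\ms F\in D(X)$ and $\alpha\in\H^i(X,\ms F)$. If a proper surjective
morphism $f:Y\to X$ splits $\alpha$, then $\alpha$ vanishes on $g_0C$ for every
$g_0\in G(k)$.
\end{prop}

\begin{proof}
Let $a:G\times Y\to X$ send $(g,y)$ to $gf(y)$. The class $a^*\alpha$ defines a
section of $\R^i\pr_{G*}a^*\ms F$. By proper base change, its germ at a
geometric point $g$ is $(gf)^*\alpha$. It vanishes at the identity, hence on a
dense open subset $\Omega\subset G$.

Choose a closed point of the generic fiber of $f$ and spread it out. We obtain
an $X$-morphism $U'\to Y$, where $U'$ is non-empty and $U'\to X$ is a finite
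radicial surjection $U'\to U$ followed by an \'etale morphism $e:U\to X$. The
schemes $U'$ and $U$ have the same \'etale cohomology. Therefore
\begin{equation}\label{E:vanish}
(ge)^*\alpha=0\ \text{ on }U_K
\quad\text{for every algebraically closed }K\supset k
\text{ and every }g\in\Omega(K).
\end{equation}
Fix $u\in U(k)$. Replacing $e$ by $g_1e$ and $\Omega$ by $\Omega g_1^{-1}$ for
a suitable $g_1$, and shrinking $U$, we may assume that $e(U)\subset C$ and
$e^{-1}(o)=\{u\}$.

Let $S=\spec k[[t]]$, with closed point $s$ and geometric generic point
$\bar\eta$. Since $G$ is smooth and connected, the elements of $G(k[[t]])$
which reduce to $g_0$ are Zariski dense in $G_{k((t))}$. Choose such an element
$\gamma$ with $\gamma\lambda(t)^{-1}\in\Omega$. Put
$$\ms U=(C\times S)\times_CU,$$
where $C\times S\to C$ is given by $c\mapsto\lambda(t)c$. Let
$\psi:\ms U\to X\times S$ be the projection to $C\times S$ followed by the
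automorphism $\gamma$ of $X\times S$. Then $\psi$ is \'etale, and its fibers
over $S$ are as follows.
\begin{enumerate}
\item The special fiber $\ms U_s$ is $C\times\{u\}$, and $\psi$ identifies it
with $g_0C$.
\item The projection $\ms U_{\bar\eta}\to U_{\bar\eta}$ is an isomorphism, and
it identifies $\psi$ with $\gamma\lambda(t)^{-1}e$.
\end{enumerate}

Let $\ms G$ and $\beta\in\H^i(\ms U,\ms G)$ be the pullbacks of $\ms F$ and
$\alpha$ by $\psi$. Any object of $D(X)$ is universally locally acyclic over
$k$ \cite[Th.\ finitude, 2.16]{SGA}. Since $\psi$ is \'etale, $\ms G$ is
locally acyclic over $S$. That is, its complex of nearby cycles is
$\ms G|_{\ms U_s}$. Hence restriction to the special fiber factors as
$$\H^i(\ms U,\ms G)\to\H^i(\ms U_{\bar\eta},\ms G)\to
\H^i(\ms U_s,\R\Psi\ms G)=\H^i(g_0C,\ms F).$$
The first arrow kills $\beta$ by \eqref{E:vanish} and (2).
\end{proof}

\begin{thm}\label{T:main}
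Let $q:Z\to X$ be proper, $\ms F$ a constructible sheaf of $\Lambda$-modules on
$Z$, and $\alpha\in\H^i(Z,\ms F)$. With $Y_m$ as in Proposition
\ref{P:finite}, the following are equivalent:
\begin{enumerate}
\item $\alpha$ is splittable;
\item $\alpha$ vanishes on $q^{-1}(gC)$ for every $g\in G(k)$;
\item $\alpha$ vanishes on $q^{-1}(gC)$ for general $g$;
\item a general translate of $Y_m\to X$ splits $\alpha$.
\end{enumerate}
If $X=\P^n$, then in \textup{(4)} one may replace $Y_m\to X$ by the $m$th power
map, or by the stack of $m$th roots of a hyperplane.
\end{thm}

\begin{proof}
Replace $\ms F$ by $\R q_*\ms F$. Proposition \ref{P:converse} shows that (1)
implies (2), and Proposition \ref{P:finite} that (3) implies (4). It is clear
that (2) implies (3) and that (4) implies (1). For $\P^n$, Proposition
\ref{P:root} shows that (3) implies both variants of (4). Each of them implies
(1), because the power map factors through the root stack.
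\end{proof}

\begin{cor}\label{C:lci}
Let $Z\subset\P^n$ be a closed local complete intersection of pure dimension
$d$. A class $\alpha\in\H^i(Z,\Lambda)$ is splittable if and only if $i>d$ or
$\alpha\in h\cup\H^{i-2}(Z,\Lambda(-1))$.
\end{cor}

\begin{proof}
Multiples of $h$ vanish off every hyperplane. So do all classes of degree
$i>d$, by Artin's vanishing theorem for affine varieties.

Conversely, suppose that $\alpha$ is splittable and $i\leq d$. By Theorem
\ref{T:main} and Corollary \ref{C:gysin}, $\alpha$ is the image of
$\cl(H)\cup\beta$, with $H$ general and
$\beta\in\H^{i-2}(Z\cap H,\Lambda(-1))$. The weak Lefschetz theorem holds for
local complete intersections, since $\Lambda[d]$ is perverse on them (see
\cite[III.6.5]{KW}). As $i-2\leq d-2$, the class $\beta$ extends to a class
$\tilde\beta$ on $Z$, and $\alpha=h\cup\tilde\beta$.
\end{proof}

\subsection{The topological statement}

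\begin{thm}\label{T:homotopy}
Let $k=\C$, let $q:Z\to X$ be proper, and let $f:Y\to X$ be proper and
surjective. For every $g_0\in G(\C)$, the inclusion $q^{-1}(g_0C)\to Z$ is
homotopic to a continuous map which factors through $Z\times_XY$.
\end{thm}

\begin{proof}
Put $W_g=\{(z,y):q(z)=gf(y)\}\subset Z\times Y$. Over a dense Zariski open set
$\Omega\subset G$, the spaces $W_g$ form a topologically locally trivial
family \cite{Ve}. As $\Omega$ is connected, any two of them are homeomorphic by
a map which commutes up to homotopy with the projections to $Z$. The space
$W_1$ is a deformation retract of a neighborhood in $Z\times Y$, and by
compactness this neighborhood contains $W_g$ for $g$ near $1$. It follows that
$W_g\to Z$ factors through $W_1$ up to homotopy for every $g\in\Omega$.

The variety $q^{-1}(g_0C)$ deformation retracts onto a compact subset $A$. The
map $f$ has a continuous section over some non-empty open set $B\subset X$ of
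the classical topology. Choose $g_1$ with $o\in g_1B$. For small $t\neq0$, the
element $g=g_0\lambda(t)^{-1}g_1$ satisfies $q(A)\subset gB$. This condition on
$g$ is open in the classical topology, so it also holds for some $g\in\Omega$.
For that $g$, the inclusion $A\to Z$ lifts to $W_g$.
\end{proof}

In particular, over $\C$ a class in any generalized cohomology theory, or a
topological principal bundle, which becomes trivial on $Z\times_XY$ is trivial
over every cell.

\section{Brauer classes}\label{S:brauer}

\begin{thm}\label{T:brauer}
Let $q:Z\to\P^n$ be the inclusion of a smooth connected closed subvariety of
dimension $d$, and let $\alpha\in\Br(Z)$ have period invertible in $k$.
\begin{enumerate}
\item If $d=2$, then $\alpha$ is split by a finite flat cover of $\P^n$ whose
degree is the period of $\alpha$.
\item If $d\neq2$ and $\alpha$ is split by a finite surjective morphism
$f:Y\to\P^n$, then $\alpha=0$.
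\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{T:brauer} for surfaces]
This is the usual spectral cover construction. Let $r>1$ be the period. It
equals the index by de Jong's theorem \cite{dJ}. Since $Z$ is a regular
surface, there is a locally free $\alpha$-twisted sheaf $\ms V$ of rank $r$
\cite[\S2.2]{Li}. Choose $e>0$ so large that $\ms End(\ms V)(e)$ is globally
generated and $\H^0(\P^n,\ms O(ae))\to\H^0(Z,\ms O(ae))$ is surjective for all
$a\geq1$.

The matrices without a cyclic vector have codimension $3$ in the space of
$r\times r$ matrices. A general section $\varphi$ of $\ms End(\ms V)(e)$
therefore has a cyclic vector at every geometric point of $Z$. Extend the
coefficients of its characteristic polynomial to $\P^n$. The resulting monic
polynomial defines a subscheme $Y$ of the total space of $\ms O(e)$, finite and
flat of degree $r$ over $\P^n$. Through $\varphi$, the sheaf $\ms V$ becomes an
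invertible twisted sheaf on $Z\times_{\P^n}Y$. Thus $Y$ splits $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:brauer} in the remaining cases]
If $d\leq1$ then $\Br(Z)=0$, so assume $d\geq3$. We may suppose that $\alpha$
is killed by $\ell^a$ for a prime $\ell$ invertible in $k$, and that $Y$ is
integral and normal, of degree $\delta$ over $\P^n$. Put
$W=Z\times_{\P^n}Y$.

For $\Lambda=\Z/\ell^\nu$, summation over the fibers with multiplicities
defines a map of sheaves $f_*\Lambda\to\Lambda$ on $\P^n$. Restricting it to
$Z$ gives maps $\tr:\H^2(W,\Lambda(1))\to\H^2(Z,\Lambda(1))$, compatible with
passage to open subsets of $Z$.

Choose $\iota:U\to\P^n$ as in Lemma \ref{L:lefschetz}, so small that
$f^{-1}(U)\to U$ is a radicial morphism followed by a connected finite \'etale
cover $U'\to U$. Put $\ms G=\iota^*f_*\Lambda(1)$. Since $2<d$, the lemma
provides a map
$$\H^2(W,\Lambda(1))=\H^2(Z,q^*f_*\Lambda(1))\to\H^2(Z,q^*\R\iota_*\ms G)
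\cong\H^2(Z^\times\times U',\Lambda(1)).$$
Restricting to a $k$-point of $U'$ we obtain
$$\sigma:\H^2(W,\Lambda(1))\to\H^2(Z^\times,\Lambda(1)).$$
This does not depend on the point, because $U'$ is connected. The linearity in
Lemma \ref{L:lefschetz}, and its naturality with respect to the unit and trace
maps $\Lambda(1)\to\ms G\to\Lambda(1)$, give
\begin{equation}\label{E:sigma}
\sigma\circ f^*=p^*\qquad\text{and}\qquad p^*\circ\tr=\delta\sigma.
\end{equation}
These maps are compatible as $\nu$ varies, so we may also use them with
coefficients in $\Z_\ell(1)$.

Lift $\alpha$ to $\tilde\alpha\in\H^2(Z,\m_{\ell^a})$. As $Y$ splits $\alpha$,
there is a line bundle $M$ on $W$ such that $f^*\tilde\alpha$ is the reduction
of $c_1(M)\in\H^2(W,\Z_\ell(1))$. By \eqref{E:sigma}, the class
$\gamma=\sigma(c_1(M))$ reduces to $p^*\tilde\alpha$, and
$\delta\gamma=p^*\tr(c_1(M))$.

The morphism $W\to Z$ is finite, so $M$ is trivial over a dense open subset of
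$Z$. The class $\tr(c_1(M))$ vanishes on this subset. Since $Z$ is regular, its
Brauer group injects into that of any dense open subset. Hence $\tr(c_1(M))$
has image zero in the Tate module $T_\ell\Br(Z)$. The image of $\gamma$ in
$T_\ell\Br(Z^\times)$ is then killed by $\delta$. A Tate module is
torsion-free, so this image is zero. Reducing modulo $\ell^a$, we find that
$p^*\alpha=0$. Finally, $p$ has a rational section and $Z$ is regular, so
$\alpha=0$.
\end{proof}

\end{document}
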